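\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{nota}[theo]{Notation}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\lnd}{\Lambda_{n,d}}
\newcommand{\dland}{\mathcal{D}(\Lambda_{n,d})}
\newcommand{\dbl}{\;\underset{\bar b}{\overset{b}{\rightleftarrows}}\;}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\textsc{Blocks and tensor products for a family of Drinfel'd doubles,
via the Casimir element}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two principal theorems of Erdmann, Green, Snashall
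and Taillefer on the Drinfel'd doubles $\dland$: the presentation by quiver and
relations, and the decomposition of the tensor product of two simple modules.
Both are read off from the generalised eigenspaces of a Casimir element. For
$n>d$ we also correct the number of blocks, and we extend the tensor product
rule to the simple modules which the original labelling omits.
\end{abstract}

\noindent{\bf Mathematics Subject Classification (2020):} 16T05, 16G20, 17B37.

\section{Introduction}

This note concerns the Drinfel'd doubles of the Hopf algebras $\lnd$, which are
obtained from a cyclic quiver with $n$ vertices by killing the paths of length
$d$. The study of these doubles by K.~Erdmann, E.L.~Green, N.~Snashall and
R.~Taillefer rests on two theorems. One presents the blocks by quiver and
relations \cite[Theorem 2.25]{EGST}, and the other decomposes the tensor product
of two simple modules \cite[Theorem 4.1]{EGST}. We prove both, starting from the
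definition of the double.

R.~Suter \cite{suter} obtained the corresponding results for restricted quantum
$\mathfrak{sl}_2$; see also J.~Xiao \cite{xiao}. For $n=d$, H.-X.~Chen
\cite{chen} found the simple modules and the socles of their tensor products.
The proof in \cite{EGST} adapts Suter's method. It constructs the projective
modules by commutation formulae inside the algebra, and normalises the relations
with a symmetrising form. It then computes the socle of a tensor product and
locates the projective summands by means of syzygies. The later papers
\cite{CMS,EGST2} quote the resulting rule. For quantum $\mathfrak{sl}_2$ there
are two other standard routes to such rules. One is induction by tensoring with
the two-dimensional module, which also requires the products of that module with
the projectives. The other is the theory of tilting modules \cite{andersen}.

None of these tools is needed here. Once an eigenvalue $c$ of the Casimir
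element $C$ is fixed, at most two of any $d$ consecutive arrows fail to be
invertible. Contracting the others leaves the quiver of the block, with its
relations already in their final form. This description shows that a module
contains a projective as soon as $C-c$ is non-zero on it. In a tensor product,
$C-c$ factors in the relevant degree as a surjection onto a non-zero space
followed by an injection. This produces the projective summands, and a count of
dimensions ends the proof.

The ingredients have precedents. Contracting invertible arrows is a standard
device for weight modules over $\mathfrak{sl}_2$ and over V.~Bavula's
generalised Weyl algebras \cite{bavula}; the word ``break'' is taken from
Yu.~Drozd, B.~Guzner and S.~Ovsienko \cite{DGO}. The observation that summands
with equal Casimir eigenvalues merge in pairs at a root of unity goes back to
V.~Pasquier and H.~Saleur \cite{PS} and G.~Keller \cite{keller}. The work
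closest to our Section~\ref{sec:tensor} is that of D.~Arnaudon
\cite[Section 5]{arnaudon}, who decomposes products of unrestricted
$U_q(\mathfrak{sl}_2)$-modules using the generalised eigenspaces of the Casimir
element and the ranks of the generators on weight spaces. The grading and the
triangular matrices of Lemma~\ref{lem:triangular} are those of
\cite[Section 4.1]{EGST}. Our contribution is to combine these ideas so that no
explicit vector in a projective summand has to be found.

Section~\ref{sec:blocks} determines the simple modules, the projective modules
and the blocks. The numbers of blocks stated in \cite{EGST} are correct only for
$n=d$; Theorem~\ref{thm:blocks} gives them in general, and
Remark~\ref{rmk:labels} explains the difference. Section~\ref{sec:tensor} proves
the tensor product rule exactly as it is stated in \cite{EGST}, and then treats
the remaining simple modules. We do not revisit the string and band modules.

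\section{Blocks and projectives of $\dland$}\label{sec:blocks}

\subsection{Preliminaries}

Let $d\ge2$ be a divisor of $n$, and let $k$ be an algebraically closed field in
which $n\neq0$. Write $\mu_n$ for the group of $n$-th roots of unity in $k$, and
let $q$ generate $\mu_d$. Modules are finite-dimensional left modules.

The algebra $\lnd$ is generated by orthogonal idempotents $e_j$ ($j\in\zz_n$)
with sum $1$ and by the sum $a$ of the arrows, subject to $ae_j=e_{j+1}a$ and
$a^d=0$. The paths $a^se_j$ with $0\le s<d$ form a basis. Put
$K=\sum_jq^je_j$. The Hopf structure is given by
\[
\Delta(e_j)=\sum_{i}e_i\ot e_{j-i},\quad \Delta(a)=1\ot a+a\ot K,\quad
S(e_j)=e_{-j},\quad S(a)=-aK^{-1},
\]
and the counit $\varepsilon$ is the coordinate form of $e_0$. In particular $K$
is grouplike.

Let $G,X\in\lnd^*$ be the coordinate forms of the paths $e_1$ and $ae_0$. Then
$G^n=1$, $X^d=0$ and $XG=qGX$. By the $q$-binomial formula for $\Delta(a)^s$,
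the product $G^iX^s$ is $\prod_{p=1}^s\frac{1-q^p}{1-q}$ times the coordinate
form of $a^se_i$ for $0\le s<d$, so these products form a basis of $\lnd^*$
(compare \cite{cibils}). The form $G$ is multiplicative, and
\begin{equation}\label{eq:leibniz}
X(hh')=G(h)X(h')+X(h)\varepsilon(h').
\end{equation}
Thus $\Delta(G)=G\ot G$ and $\Delta(X)=X\ot G+1\ot X$ in $\lnd^{*cop}$.

The {\bf Drinfel'd double} $\dland=\lnd^{*cop}\ot\lnd$ contains both factors as
Hopf subalgebras, and they multiply by the rule
$hf=f(S^{-1}(h^{(3)})\,?\,h^{(1)})\,h^{(2)}$ for $h\in\lnd$ and $f\in\lnd^*$,
where $?$ marks the variable \cite[IX.4]{kassel}. We replace $G$ and $X$ by
\[
Z=GK^{-1},\qquad Y=(q-1)K^{-1}X,
\]
so that $\Delta(Z)=Z\ot Z$ and $\Delta(Y)=Y\ot Z+K^{-1}\ot Y$.

\begin{prop}\label{prop:presentation}
The algebra $\dland$ is obtained by adjoining to $\lnd$ a central element $Z$
and an element $Y$, subject to $Z^n=1$, $Y^d=0$, $Ye_j=e_{j-1}Y$ and
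\begin{equation}\label{eq:casimir}
aY+qK^{-1}+ZK=Ya+K^{-1}+qZK.
\end{equation}
The common value $C$ of the two sides, called the {\bf Casimir element}, is
central.
\end{prop}

\begin{proof}
For $h=e_j$ and $h=a$ the multiplication rule reads
\[
e_jf=\sum_{i,\ell}f(e_\ell\,?\,e_i)\,e_{j+\ell-i},\qquad
af=-f(K^{-1}a\,?)+f(K^{-1}\,?)\,a+f(K^{-1}\,?\,a)\,K.
\]
Taking $f=G$ and $f=X$, and using \eqref{eq:leibniz}, we get
\[
e_jG=Ge_j,\quad e_jX=Xe_{j+1},\quad Ga=qaG,\quad Xa-qaX=1-GK.
\]
Together with the relations of the two factors, these reduce every word to a
combination of the basis elements $G^iX^pa^se_j$, so they are defining
relations. We have $Ka=qaK$ and $XK=qKX$, so the commutation rules for $G$ say
that $Z$ is central. The relations $G^n=1$ and $X^d=0$ become $Z^n=1$ and
$Y^d=0$. The last relation, multiplied on the left by $(q-1)K^{-1}$, becomes
\eqref{eq:casimir}.

Clearly $C$ commutes with $Z$ and the $e_j$. Using its two expressions in turn,
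\[
Ca=aYa+a(K^{-1}+qZK)=aC,\qquad YC=YaY+(K^{-1}+qZK)Y=CY.\qedhere
\]
\end{proof}

\subsection{Contraction of the cyclic quiver}

The central elements $Z$ and $C$ split $\dland$ into a product of algebras
$B(z,c)$, with $z\in\mu_n$ and $c\in k$, almost all zero. The $B(z,c)$-modules
are the $\dland$-modules on which $Z=z$ and $C-c$ is nilpotent.

Put $c_z(j)=q^{1-j}+zq^j$. If $Z=z$ on a module $M$, then \eqref{eq:casimir}
says that
\begin{equation}\label{eq:edge}
aY=C-c_z(j)\ \text{ on } e_jM,\qquad Ya=C-c_z(j)\ \text{ on } e_{j-1}M.
\end{equation}
Moreover
\begin{equation}\label{eq:factor}
c_z(j)-c_z(\ell)=(q^j-q^\ell)(z-q^{1-j-\ell}).
\end{equation}

\begin{nota}
Let $N(z,j)$ be the least integer $N>0$ with $c_z(j+N)=c_z(j)$. By
\eqref{eq:factor}, it lies in $\{1,\ldots,d\}$ and is determined by
\begin{equation}\label{eq:N}
z=q^{1-2j-N(z,j)}\ \text{ if } z\in\mu_d,\qquad
N(z,j)=d\ \text{ if } z\notin\mu_d.
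\end{equation}
Fix $z$ and $c$, and put $B=B(z,c)$ and $J=\{j\in\zz_n\mid c_z(j)=c\}$. By
\eqref{eq:factor}, the set $J$ is a union of $r\le2$ residue classes modulo $d$.
In the cyclic order on $J$, the successor of $j$ is $j^+=j+N(z,j)$; we call its
predecessor $j^-$. If $r=1$ then $N(z,j)=d$. If $r=2$ then $N(z,j)<d$ and
$N(z,j^\pm)=d-N(z,j)$.
\end{nota}

\begin{dfn}
For $r\ge1$, let $A$ be the algebra of the cyclic quiver
\[
\cdots\dbl j^-\dbl j\dbl j^+\dbl\cdots
\]
with vertex set $J$ and relations $b\bar b=\bar bb$ and $b^r=\bar b^r=0$.
\end{dfn}

\begin{prop}\label{prop:contraction}
If $r=0$ then $B=0$. Otherwise $M\mapsto(e_jM)_{j\in J}$ defines an equivalence
from $B$-modules to $A$-modules, under which $C-c$ acts as $b\bar b$, and
\[
\dim M=\sum_{j\in J}N(z,j)\dim e_jM.
\]
\end{prop}

\begin{proof}
Write $t=C-c$. By Proposition~\ref{prop:presentation}, a $B$-module is a space
$M=\bigoplus_{j\in\zz_n}M_j$ with operators $a,Y,t$ of degrees $1,-1,0$, such
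that $t$ is nilpotent, $a^d=Y^d=0$, and for all $j$
\begin{equation}\label{eq:edget}
aY=t+c-c_z(j)\ \text{ on } M_j,\qquad Ya=t+c-c_z(j)\ \text{ on } M_{j-1}.
\end{equation}
Call the edge from $j-1$ to $j$ a {\bf break} if $j\in J$. At any other edge
$t+c-c_z(j)$ is invertible. So \eqref{eq:edget} holds there if and only if
$a:M_{j-1}\to M_j$ is a bijection commuting with $t$, and
$Y=a^{-1}(t+c-c_z(j))$ on $M_j$.

If there is no break, then $a$ is both invertible and nilpotent, so $M=0$.
Otherwise, for each $j\in J$, use $a$ to identify the $N(z,j)$ spaces
$M_j,\ldots,M_{j^+-1}$, together with their operators $t$, with $V_j=M_j$. The
only maps left to specify are $a$ and $Y$ across the breaks. Call them
$b:V_j\to V_{j^+}$ and $\bar b:V_{j^+}\to V_j$. At the breaks,
\eqref{eq:edget} reads $b\bar b=t=\bar bb$. Any $d$ consecutive edges contain
exactly $r$ breaks. Hence, on each $M_\ell$, the map $a^d$ becomes $b^r$, and
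$Y^d$ becomes $\bar b^r$ times an invertible polynomial in $t$. So $a^d=Y^d=0$
is equivalent to $b^r=\bar b^r=0$.

Conversely, let $(V_j)_{j\in J}$ be an $A$-module. Then $t=b\bar b$ is
nilpotent, because $t^r=b^r\bar b^r=0$. Place a copy of $V_j$ at each of the
vertices $j,\ldots,j^+-1$. Let $(a,Y)$ act as $(b,\bar b)$ across the breaks,
and as $(\mathrm{id},\,t+c-c_z(\ell))$ across any other edge from $\ell-1$ to
$\ell$. By the above this is a $B$-module. The two constructions are functorial,
and they are mutually inverse up to the identifications made.
\end{proof}

\subsection{Simple modules, projective modules and quiver}

\begin{dfn}
For $z\in\mu_n$ and $j\in\zz_n$, take $c=c_z(j)$, so that $j\in J$. Let $L(z,j)$
and $P(z,j)$ be the $B$-modules which correspond to the simple $A$-module at the
vertex $j$ and to its projective cover.
\end{dfn}

\begin{cor}\label{cor:modules}
Every simple $\dland$-module is isomorphic to exactly one $L(z,j)$. Put
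$N=N(z,j)$ and $c=c_z(j)$, and let $W$ be a $B(z,c)$-module.
\begin{enumerate}[(a)]
\item $L(z,j)$ has a basis $v_0,\ldots,v_{N-1}$ such that, with $v_{-1}=v_N=0$,
\[
e_{j+s}v_s=v_s,\qquad av_s=v_{s+1},\qquad Yv_s=(c-c_z(j+s))\,v_{s-1}.
\]
The last coefficient is non-zero for $0<s<N$. If $e_jW\ne0$, then $L(z,j)$ is a
composition factor of $W$.
\item If $N=d$, then $P(z,j)=L(z,j)$.
\item If $N<d$, then $P(z,j)$ has dimension $2d$, its top and socle are
$L(z,j)$, and its radical modulo its socle is $L(z,j^-)\oplus L(z,j^+)$. If
moreover $(C-c)e_jW\neq0$, then $P(z,j)$ embeds in $W$.
\end{enumerate}
\end{cor}

\begin{proof}
The first assertion and (a) follow on applying the inverse equivalence to the
simple $A$-modules. If $N=d$, then $r=1$ and $A=k^J$ is semisimple, which gives
(b). If $N<d$, then $r=2$. Let $\epsilon_j\in A$ be the idempotent at $j$. The
module $A\epsilon_j$ has basis $\epsilon_j$, $b\epsilon_j$, $\bar b\epsilon_j$,
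$b\bar b\epsilon_j$, and the last vector spans its socle. This gives the
structure of $P(z,j)$ and its dimension $2N+2(d-N)$. If $w\in e_jW$ and
$b\bar bw\ne0$, then the homomorphism $\epsilon_j\mapsto w$ is non-zero on the
socle of $A\epsilon_j$, so it is injective.
\end{proof}

\begin{theo}\label{thm:blocks}
The quiver of $\dland$ consists of $n^2-n(d-1)$ isolated vertices, one for each
simple projective module, and of $\frac{d(d-1)}2$ double cycles
\[
\cdots\dbl L(z,j^-)\dbl L(z,j)\dbl L(z,j^+)\dbl\cdots
\]
each having $\frac{2n}d$ vertices and $\frac{4n}d$ arrows. The relations are
$bb$, $\bar b\bar b$ and $b\bar b-\bar bb$.

The module $P(z,j)$ can be taken to be the left ideal $B(z,c_z(j))e_j$. Each
block is then equal to $\bigoplus_{(z,j)}\bigoplus_{h=0}^{N(z,j)-1}P(z,j)X^h$,
where $L(z,j)$ runs over the simple modules of the block.
\end{theo}

\begin{proof}
By Proposition~\ref{prop:contraction}, the basic algebra of a non-zero factor
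$B$ is $A$. This gives isolated vertices if $r=1$, and one double cycle with the
stated relations if $r=2$. By \eqref{eq:N}, we have $N(z,j)<d$ if and only if
$z\in\mu_d\setminus\{q^{1-2j}\}$. So $n(d-1)$ of the $n^2$ vertices lie on
cycles, and both counts follow.

For $j\in J$, the modules $Be_j$ and $P(z,j)$ both represent the functor
$M\mapsto e_jM$ on $B$-modules, so they are isomorphic. For $0\le h<N(z,j)$, the
map $X^h:e_{j+h}M\to e_jM$ crosses no break, so it is bijective for every
$B$-module $M$. Hence right multiplication by $X^h$ is an isomorphism
$Be_j\to Be_{j+h}$. The last assertion now follows from
$B=\bigoplus_{\ell\in\zz_n}Be_\ell$.
\end{proof}

\begin{rmk}\label{rmk:labels}
In \cite{EGST}, the simple modules are labelled $L(u,j)$ with $u,j\in\zz_n$.
Here $j$ is the vertex which supports the kernel of $X$, and $u$ refers to the
idempotent
\[
E_u=\frac1n\sum_{i,\ell\in\zz_n}q^{-i(u+\ell)}G^ie_\ell
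=\frac1n\sum_{i\in\zz_n}(q^{-u}Z)^i.
\]
So their $L(u,j)$ and $P(u,j)$ are our $L(q^u,j)$ and $P(q^u,j)$, and on a cycle
their $\sigma_u(j)$ is our $j^+$. Now $E_u$ depends only on $u$ modulo $d$.
These labels therefore list each simple module with $z\in\mu_d$ exactly
$\frac nd$ times, and omit those with $z\notin\mu_d$, which are all projective.
This is why \cite{EGST,EGST2} find $\frac{n^2}d$ isolated vertices and
$\frac{n(d-1)}2$ cycles.

For a direct check, take $n=4$ and $d=2$. Those numbers would give eight modules
of dimension one. But $a=X=0$ on such a module, hence $GK=1$, so there is only
one for each of the four vertices. Our numbers agree with the count of simple
modules by L.~Krop and D.E.~Radford \cite{KR} in characteristic zero, as
recalled in \cite{SCZ}.
\end{rmk}

\section{Tensor products of simple $\dland$-modules}\label{sec:tensor}

Fix simple modules $L(z,i)$ and $L(z',j)$, of dimensions $\alpha$ and $\beta$,
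and put
\[
M=L(z,i)\ot L(z',j),\qquad m=\min\{\alpha,\beta\},\qquad
\varpi=\alpha+\beta-d-1.
\]
We abbreviate $L_\theta=L(zz',i+j+\theta)$ and $P_\theta=P(zz',i+j+\theta)$.
With $z=q^u$ and $z'=q^v$, the following is \cite[Theorem 4.1]{EGST}.

\begin{theo}\label{thm:tensor}
Suppose that $z,z'\in\mu_d$.
\begin{enumerate}[(a)]
\item If $\varpi\le0$, then
$\displaystyle M\cong\bigoplus_{\theta=0}^{m-1}L_\theta$.
\item If $\varpi\ge0$, then
$\displaystyle M\cong\bigoplus_{\theta=\varpi+1}^{m-1}L_\theta\ \oplus
\bigoplus_{\theta=\lceil\varpi/2\rceil}^{\varpi}P_\theta$.
\end{enumerate}
\end{theo}

\subsection{Generalised eigenspaces of $C$}

In this subsection $z,z'\in\mu_n$ are arbitrary. Take bases $(v_s)$ and $(v'_p)$
of the two factors as in Corollary~\ref{cor:modules}(a). Grade $M$ by letting
$M^\theta$ be the span of the $v_s\ot v'_p$ with $s+p=\theta$. The formulae for
$\Delta$ show that $Z=zz'$ on $M$, that $M^\theta\subseteq e_{i+j+\theta}M$, and
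that $a$ and $Y$ have degrees $1$ and $-1$. By \eqref{eq:edge},
\begin{equation}\label{eq:degree}
C=aY+\lambda_\theta\ \text{ on } M^\theta,\qquad\text{where }
\lambda_\theta=c_{zz'}(i+j+\theta).
\end{equation}

\begin{lemma}\label{lem:triangular}
For $0\le\theta<m$, the map $a:M^{\theta-1}\to M^\theta$ is injective, and the
map $Y:M^\theta\to M^{\theta-1}$ is surjective with non-zero kernel.
\end{lemma}

\begin{proof}
The space $M^\theta$ has basis $x_s=v_s\ot v'_{\theta-s}$ for $0\le s\le\theta$,
and $M^{\theta-1}$ has basis $y_s=v_s\ot v'_{\theta-1-s}$ for $0\le s<\theta$.
Put $y_{-1}=0$. For $0\le s<\theta$ we have $ay_s\in x_s+kx_{s+1}$ and
$Yx_s\in k^\times y_s+ky_{s-1}$. So both maps have rank $\theta$.
\end{proof}

Since $m\le d$, no value occurs more than twice among
$\lambda_0,\ldots,\lambda_{m-1}$, by \eqref{eq:factor}. Two indices
$\theta'<\theta$ in $\{0,\ldots,m-1\}$ form a {\bf pair} if
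$\lambda_{\theta'}=\lambda_\theta$, and an index in this range which belongs to
no pair is {\bf single}. Put
\[
M'=\bigoplus_{\theta\text{ single}}L_\theta\ \oplus
\bigoplus_{\text{pairs }\theta'<\theta}P_\theta.
\]
For a pair we have $r=2$, so that $\dim L_\theta<d$ and $\dim P_\theta=2d$.

\begin{prop}\label{prop:eigenspaces}
If $\dim M'=\alpha\beta$, then $M\cong M'$.
\end{prop}

\begin{proof}
Let $0\le\theta<m$, and let $W$ be the generalised $\lambda_\theta$-eigenspace
of $C$ in $M$. As $C$ is central and has degree $0$, the module $W$ is a graded
direct summand of $M$. So the injectivity and surjectivity in
Lemma~\ref{lem:triangular} also hold for $W$.

By \eqref{eq:degree}, the kernel of $Y$ on $M^\theta$ lies in $W$. Thus
$W^\theta\ne0$, and $L_\theta$ is a composition factor of $W$ by
Corollary~\ref{cor:modules}(a).

Suppose that $\theta'<\theta$ is a pair. Then $W^{\theta'}\neq0$ for the same
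reason, so $W^{\theta-1}\ne0$ by the injectivity of $a$. Hence
\[
(C-\lambda_\theta)W^\theta=aYW^\theta=aW^{\theta-1}\neq0,
\]
and $P_\theta$ embeds in $W$ by Corollary~\ref{cor:modules}(c).

The summands of $M'$ are therefore subquotients of distinct generalised
eigenspaces of $C$ in $M$. If $\dim M'=\dim M$, each of them must be the whole
of its generalised eigenspace, and $C$ has no other eigenvalue.
\end{proof}

\subsection{Proof of the decomposition when $z,z'\in\mu_d$}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
By \eqref{eq:N} we have $z=q^{1-2i-\alpha}$ and $z'=q^{1-2j-\beta}$, so
$zz'=q^{1-2(i+j)-\varpi}$. By \eqref{eq:factor}, two indices $\theta'<\theta$
form a pair if and only if $\theta+\theta'\equiv\varpi\pmod d$. This means that
$\theta+\theta'=\varpi$, because
\[
\varpi-d<0\le\theta+\theta'<\alpha+\beta-1=\varpi+d.
\]
Also $\varpi\le m-1$, since $\alpha,\beta\le d$. So the pairs are
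$\varpi-\theta<\theta$ with $\varpi/2<\theta\le\varpi$. The single indices are
those with $\theta>\varpi$ or $2\theta=\varpi$.

Put $\delta_\theta=\alpha+\beta-1-2\theta=d+\varpi-2\theta$. By \eqref{eq:N} we
have $\dim L_\theta\equiv\delta_\theta\pmod d$. If $\theta$ is single, then
$\varpi\le2\theta\le2m-2$, so $1\le\delta_\theta\le d$ and
$\dim L_\theta=\delta_\theta$. If $\theta'<\theta$ is a pair, then
$\dim P_\theta=2d=\delta_{\theta'}+\delta_\theta$. Therefore
\[
\dim M'=\sum_{\theta=0}^{m-1}\delta_\theta=m(\alpha+\beta-m)=\alpha\beta,
\]
and $M\cong M'$ by Proposition~\ref{prop:eigenspaces}. If $\varpi\le0$ there are
no pairs, and we have (a). If $2\theta=\varpi$, then $\dim L_\theta=d$, so
$L_\theta=P_\theta$, and we have (b).
\end{proof}

\subsection{The remaining simple modules}

\begin{prop}
Suppose that $z$ and $z'$ do not both lie in $\mu_d$.
\begin{enumerate}[(a)]
\item If $zz'\notin\mu_d$, then $M\cong\bigoplus_{\theta=0}^{m-1}L_\theta$.
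\item If $zz'\in\mu_d$, then $M$ is the direct sum of the $P_\theta$ with
$0\le\theta<d$ and $\theta+\dim L_\theta\ge d$.
\end{enumerate}
\end{prop}

\begin{proof}
One of $\alpha,\beta$ equals $d$, so $\alpha\beta=md$. In case (a), every index
is single and $\dim L_\theta=d$, by \eqref{eq:factor} and \eqref{eq:N}. In case
(b), neither $z$ nor $z'$ lies in $\mu_d$, so $m=d$. The indices then cover all
residues modulo $d$, so a single index has $r=1$, and $L_\theta=P_\theta$ has
dimension $d$. In both cases $\dim M'=md$, and $M\cong M'$ by
Proposition~\ref{prop:eigenspaces}. Finally, in case (b), the condition
$\theta+\dim L_\theta\ge d$ says that the value $\lambda_\theta$ does not recur
at a larger index below $d$, that is, $\theta$ is single or is the larger member
of a pair.
\end{proof}

\end{document}
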